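\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lie}{\mathcal L}
\newcommand{\eul}{\mathrm e}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Cubature on Wiener space from a single Gaussian rule:\\
degrees seven and nine, and a barrier at ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrucci, Herschell, Litterer and Lyons constructed an explicit degree-7
cubature formula on $d$-dimensional Wiener space with drift. Its size is
$2d(d+1)$ times that of a Gaussian cubature rule. We give a closed formula of
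degree~9 in every dimension, and a new one of degree~7. They turn any Gaussian
rule of the same degree, on $\R^{5d}$ and $\R^{3d}$ respectively, into a
cubature formula on Wiener space with no additional nodes. We also construct
positive Gaussian rules of degree $2k+1$ on $\R^n$ with
$O(n^{\lfloor 3k/2\rfloor})$ nodes. The number of nodes needed on Wiener space
drops from $O(d^6)$ to $O(d^4)$ in degree~7, and from $O(d^8)$ to $O(d^6)$ in
degree~9. Finally, we prove that nine is the largest degree attainable in all
dimensions by local polynomial formulae, a class that contains both theirs and
ours.
\end{abstract}

\section{Introduction}

Let $B$ be a $d$-dimensional Brownian motion. Let $S=\sum_w S_w\,w$ be the
Stratonovich signature of $(t,B_t)$ on $[0,1]$, a series in non-commuting
letters $\epsilon_0,\dots,\epsilon_d$. The \emph{weight} $\|w\|$ of a word is
its length, with the time letter $\epsilon_0$ counted twice. A random Lie
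polynomial $\Lie$ is \emph{exact to degree $m$} if
\[
 \E\,(\exp\Lie)_w=\E\,S_w\qquad\text{whenever }\|w\|\le m .
\]
If $\Lie$ also takes finitely many values, called nodes, its law is a
\emph{cubature formula of degree $m$ on Wiener space with drift}. This is
Definition~4.9 of Lyons and Victoir \cite{LV}, which is the definition adopted
in \cite{FHLL}. Let $W(m,d)$ be the least possible number of nodes.

A \emph{Gaussian rule of degree $m$} on $\R^n$ is a finitely supported
probability measure with the moments of $N(0,I_n)$ up to degree $m$. Let
$G(m,n)$ be its least possible number of nodes. All weights in this paper are
positive.

\subsection*{Previous results}

Lyons and Victoir \cite{LV} gave explicit formulae of degrees 3 and 5 and
observed that $W(m,d)\ge G(m,d)$. They deduced $W(m,d)=O(d^m)$ from
Tchakaloff's theorem. For odd $m$, the symmetry $B\mapsto-B$ improves this to
$O(d^{m-1})$.

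In degree 7, after work of Litterer \cite{Li}, Shinozaki \cite{Sh} and
Herschell \cite{He}, an explicit formula for every $d$ was found by Ferrucci,
Herschell, Litterer and Lyons \cite{FHLL}. Their main theorem and its corollary
give
\begin{equation}\label{eq:FHLL}
 W(7,d)\le 2d(d+1)\,G(7,d).
\end{equation}
Beyond degree 7, the only explicit formulae I know are those of Gyurk\'o and
Lyons \cite{GL}, of degrees 9 and 11 for $d=1$. The algorithms of Hayakawa and
Tanaka \cite{HT} and of Koepernik, Coxon and Foster \cite{KCF} find formulae of
higher degree numerically. They solve a linear program for each pair $(m,d)$,
and their size guarantees are of Tchakaloff type.\footnote{The bibliography of
\cite{MN} also lists a work entitled \emph{Lower bounds for the support of
cubature measures on Wiener space and optimal degree-five constructions}, which
I have not been able to consult.}

For Gaussian rules, the classical lower bound is
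$G(2k+1,n)\ge\binom{n+k}{k}$. Kuperberg proved $G(2k+1,n)=O(n^{2k-1})$ and
$G(5,n)=O(n^2)$ in \cite{K1}, and his spherical rule in \cite{K2} gives
$G(7,n)=O(n^4)$. See also Victoir \cite{Vi} and Dillon \cite{Di}. So, to my
knowledge, the best previous bounds are $W(7,d)=O(d^6)$ and the non-explicit
$W(9,d)=O(d^8)$.

\subsection*{New results}

\begin{theorem}\label{thm:main}
Let $(k,L)=(3,3)$ or $(4,5)$, and let $d\ge1$. For $g\in\R^{Ld}$, let $\Lie(g)$
be the Lie polynomial given by the closed formula \eqref{eq:formula} below. If
$\sum_\nu\lambda_\nu\delta_{g_\nu}$ is any Gaussian rule of degree $2k+1$ on
$\R^{Ld}$, then $\sum_\nu\lambda_\nu\delta_{\Lie(g_\nu)}$ is a cubature formula
of degree $2k+1$ on $d$-dimensional Wiener space with drift. Consequently
\[
 G(7,d)\le W(7,d)\le G(7,3d),\qquad G(9,d)\le W(9,d)\le G(9,5d).
\]
\end{theorem}

Thus in degrees 7 and 9 the Wiener and Gaussian problems have exactly the same
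growth exponent in $d$. In particular the loss of $d^2$ in \eqref{eq:FHLL} is
removed. The next theorem improves Kuperberg's Gaussian bounds for every
$k\ge4$.

\begin{theorem}\label{thm:gauss}
For every $k\ge1$ there is a constant $C_k$ such that, for all $n$, some
Gaussian rule of degree $2k+1$ on $\R^n$ is uniform on a multiset of at most
$C_k\,n^{k+\lfloor k/2\rfloor}$ points.
\end{theorem}

\begin{corollary}\label{cor:size}
We have $W(7,d)=O(d^4)$ and $W(9,d)=O(d^6)$. Moreover $W(7,d)\le 9200$ for
$d\le7$.
\end{corollary}

\begin{proof}
The first statement combines Theorems \ref{thm:main} and \ref{thm:gauss}. For
the second, take the spherical 7-design with 4600 points in $\R^{23}$
\cite{DGS}. Place it on the two spheres given by two-point Gauss quadrature for
the law of $|g|^2$. This gives $G(7,23)\le9200$. Delete coordinates and apply
Theorem~\ref{thm:main}.
\end{proof}

For comparison, \cite{FHLL} lists 9840 nodes for $d=5$ and 22848 for $d=6$.

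The last result shows that Theorem~\ref{thm:main} has no analogue in higher
degree. Call a random Lie polynomial \emph{$D$-local} if there are independent
random vectors $Z_I\in\R^D$, indexed by $I\subseteq\{1,\dots,d\}$ and with all
moments finite, that have the following property. The coefficient of each word
$w$ is a polynomial of degree at most $D$ in those $Z_I$ for which every element
of $I$ occurs in $w$. No symmetry is assumed, and the laws and the polynomials
may depend on $d$.

Before the Gaussian variables are replaced by cubature rules, the formula of
\cite{FHLL} is 3-local. In their notation, $Z_\emptyset=z$,
$Z_{\{i\}}=(z_i,z_{ii})$ and $Z_{\{i,j\}}=(z_{ij},z_{ji})$. Our formulae are
5-local.

\begin{theorem}\label{thm:barrier}
For every $D$ there is $d_0$ such that, for $d\ge d_0$, no $D$-local random Lie
polynomial is exact to degree $10$.
\end{theorem}

Some questions remain open. The lower bounds in degrees 7 and 9 have order $d^3$
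and $d^4$, and I do not close the gaps. By Theorem~\ref{thm:main}, doing so is
now purely a problem about Gaussian rules. The constants in
Theorem~\ref{thm:gauss} are large, and I do not improve the node counts of
\cite{FHLL} for $d\le4$. As in the main theorem of \cite{FHLL}, the nodes are
Lie polynomials. Chow's theorem realises them by paths in $\R^{1+d}$, but I do
not claim that the time coordinate of those paths is monotone.

\section{The formulae}\label{sec:formula}

We regard tensors over $\R^L$ as functions of indices in $\{0,\dots,L-1\}$. We
specify tensors $x,J,M$ of orders $1,2,3$ and, in degree 9, a tensor $R$ of
order~4. Always $x(a)=\delta_{a0}$, and
\begin{equation}\label{eq:sym}
\begin{gathered}
 J(a,b)=-J(b,a),\qquad M(a,b,c)=M(a,c,b),\\
 M(a,b,c)+M(b,c,a)+M(c,a,b)=0 .
\end{gathered}
\end{equation}
In particular $M(b,a,b)=M(b,b,a)=-\frac12M(a,b,b)$. Entries that are not
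determined by \eqref{eq:sym} and the following values are zero.

\paragraph{Degree 7 ($k=3$, $L=3$).}
\[
 J(0,1)=\frac1{\sqrt{12}},\qquad J(1,2)=\frac1{\sqrt{24}},\qquad
 M(0,1,1)=-\frac2{\sqrt{27}} .
\]

\paragraph{Degree 9 ($k=4$, $L=5$).}
\[
 \bigl(J(0,1),\,J(1,2),\,J(2,3),\,J(3,4)\bigr)
 =\tfrac1{12}\bigl(2\sqrt3,\ \sqrt2,\ 1,\ \sqrt3\bigr),
\]
\[
\begin{array}{c|cccccc}
 abb&011&022&033&044&200&211\\\hline
 144\,M(a,b,b)&-28&-6&-8&-6&-8\sqrt6&6\sqrt6
\end{array}
\]
\[
\begin{array}{c|cccc}
 abc&013&024&123&134\\\hline
 144\,M(a,b,c)&2\sqrt2&2\sqrt3&0&0\\
 144\,M(b,a,c)&-\sqrt2+6\sqrt6&-\sqrt3&-3\sqrt3&-18\\
 144\,M(c,a,b)&-\sqrt2-6\sqrt6&-\sqrt3&3\sqrt3&18
\end{array}
\]
For distinct reals $t_1,\dots,t_4$, put $\sigma_{ij}=\sgn(t_j-t_i)$ and
\begin{equation}\label{eq:rho}
 \rho(t_1,t_2,t_3,t_4)=\sigma_{12}\sigma_{23}\sigma_{34}
 +\tfrac25(\sigma_{12}+\sigma_{23}+\sigma_{34})
 -\tfrac15(\sigma_{13}+\sigma_{24}-\sigma_{14}).
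\end{equation}
Set $R=\rho/\sqrt{24}$ on the 24 permutations of $(0,1,2,4)$, and $R=0$
elsewhere.

\paragraph{The Lie polynomial.}
Define tensors $K_N$ of order $N$, for $N\le k$, by
\begin{equation}\label{eq:K}
\begin{aligned}
 K_1&=x,\qquad K_2=\tfrac12+J[12],\qquad
 K_3=\tfrac16+\tfrac12\bigl(J[12]+J[23]+M[213]\bigr),\\
 K_4&=\tfrac1{24}+\tfrac3{20}\bigl(J[12]+J[23]+J[34]\bigr)
   +\tfrac1{20}\bigl(J[13]+J[24]-J[14]\bigr)\\
 &\qquad+\tfrac12J[12]J[34]+\tfrac14\bigl(M[213]+M[324]\bigr)+\tfrac18R .
\end{aligned}
\end{equation}
Brackets indicate the slots used, and every unused slot carries a factor $x$.
For example, in $K_4(a_1,\dots,a_4)$ the term $M[324]$ means
$x(a_1)M(a_3,a_2,a_4)$, and $\frac1{24}$ means $\frac1{24}x^{\otimes4}$.

For $g=(g_{ai})_{0\le a<L,\,1\le i\le d}$, put
\[
 \Gamma=\epsilon_0+\frac12\sum_{i=1}^d\epsilon_i^2,\qquad
 X_a=\sum_{i=1}^d g_{ai}\epsilon_i,\qquad U_a=x(a)\Gamma+X_a .
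\]
The formula is
\begin{equation}\label{eq:formula}
 \boxed{\ \Lie(g)=\eul\bigl(T(g)\bigr),\qquad
 T(g)=\sum_{N=1}^k\ \sum_{a_1,\dots,a_N}K_N(a_1,\dots,a_N)\,
 \wick{U_{a_1}\cdots U_{a_N}}\ }
\end{equation}
The colons denote Wick ordering in $g$: in each monomial, every power $g_{ai}^r$
is replaced by the monic Hermite polynomial $\mathrm{He}_r(g_{ai})$. The linear
map $\eul$ is the Eulerian idempotent,
\[
 \eul(v_1\cdots v_n)=\sum_{r=1}^n\frac{(-1)^{r-1}}r
 \sum_{(I_1,\dots,I_r)}v_{I_1}\cdots v_{I_r},\qquad \eul(1)=0 .
\]
Here $(I_1,\dots,I_r)$ runs over ordered partitions of $\{1,\dots,n\}$ into
nonempty sets, and $v_I$ is the subword in positions $I$. The use of $\eul$ for
cubature comes from \cite{FHLL}. We need two classical facts
\cite[\S3.2]{Re}: $\eul$ takes values in the Lie polynomials, and
$\eul(S)=\log S$ for every group-like series, in particular for the signature.

Since $\eul$ only rearranges letters, $\Lie(g)$ is 5-local for Gaussian $g$,
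with $Z_{\{i\}}=(g_{ai})_a$. The tridiagonal shape of $J$ is suggested by the
Legendre expansion of L\'evy area; see for instance \cite{FH}.

\section{Matching tensor networks}

We compare the finite system $(x,J,M,R)$ with the following system over
$L^2[0,1]$:
\[
 \bar x=1,\qquad \bar J(t_1,t_2)=\tfrac12\sigma_{12},\qquad
 \bar M(t_1,t_2,t_3)=\tfrac16-\tfrac12\sigma_{12}\sigma_{13},\qquad
 \bar R=\rho .
\]
The function $\bar M$ equals $\frac23$ if $t_1$ lies between $t_2$ and $t_3$,
and $-\frac13$ otherwise. Hence \eqref{eq:sym} holds for this system too.

\begin{lemma}\label{lem:simplex}
Substituting $(\bar x,\bar J,\bar M,\bar R)$ in \eqref{eq:K} gives
$\bar K_N=\mathbf 1\{t_1<\dots<t_N\}$ almost everywhere, for $N\le4$.
\end{lemma}

\begin{proof}
The indicator equals $2^{1-N}\prod_{l<N}(1+\sigma_{l,l+1})$. Expand the product.
Then use $\sigma_{12}\sigma_{23}=2\bar M[213]-\frac13$ and
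$\sigma_{23}\sigma_{34}=2\bar M[324]-\frac13$, and eliminate
$\sigma_{12}\sigma_{23}\sigma_{34}$ by \eqref{eq:rho}.
\end{proof}

A \emph{network} is a finite multigraph without loops, with vertex degrees in
$\{1,2,3,4\}$ and an ordering of the edges at each vertex. To compute its
\emph{value}, put a variable on each edge and put $x,J,M,R$ on the vertices of
degree $1,2,3,4$. Multiply these tensors and sum over all variables. In the
barred system the sums are integrals over $[0,1]$.

\begin{proposition}\label{prop:networks}
Every network with at most $k$ edges has the same value in the finite system and
in the barred system.
\end{proposition}

\begin{proof}
Values multiply over components, so we consider connected networks. The
orthogonal map $f(a)\mapsto(-1)^af(a)$ fixes $x$ and $M$ and negates $J$ and
$R$. The map $f(t)\mapsto f(1-t)$ does the same in the barred system. This gives
a \emph{parity rule}: in both systems, a network vanishes if its total number of
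$J$ and $R$ vertices is odd.

We shall use that $\int\sigma_{ij}\sigma_{il}=\frac13$ for distinct $i,j,l$, and
that signs with disjoint index pairs are orthogonal.

\medskip\noindent\emph{Step 1: eight identities.}
Norms are Hilbert--Schmidt norms, and $J$ is viewed as a matrix. Put
\begin{gather*}
 \Sigma(b,c)=\sum_a x(a)M(a,b,c),\qquad
 A(a,b)=\sum_c\bigl(M(a,b,c)-M(b,a,c)\bigr)x(c),\\
 \mu=\sum_{a,b,c}M(a,b,c)J(a,b)(Jx)(c).
\end{gather*}
We claim that both systems satisfy
\begin{equation}\label{eq:I}
 \|x\|^2=1,\qquad\|J\|^2=\tfrac14,\qquad\|Jx\|^2=\tfrac1{12},\qquad
 \|M\|^2=\tfrac29,
\end{equation}
and that for $k=4$ both also satisfy
\begin{equation}\label{eq:II}
 \|J^2\|^2=\tfrac1{48},\qquad\Sigma=2J^2+\tfrac16\,x\otimes x,\qquad
 \|A\|^2=\tfrac16,\qquad\mu=\tfrac1{24}.
\end{equation}

In the barred system, direct integration gives
\begin{gather*}
 (\bar J\bar x)(s)=\tfrac12-s,\qquad \bar J^2(s,t)=\tfrac12|t-s|-\tfrac14,\\
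 \bar\Sigma(s,t)=|t-s|-\tfrac13,\qquad \bar A(s,t)=(s+t-1)\sgn(t-s),\\
 \bar\mu=\tfrac14\int\bigl(\tfrac16-\tfrac12\sigma_{12}\sigma_{13}\bigr)
 \sigma_{12}\sigma_{34}=-\tfrac18\int\sigma_{13}\sigma_{34}=\tfrac1{24}.
\end{gather*}
Also $\|\bar M\|^2=\frac13\cdot\frac49+\frac23\cdot\frac19$. Since
$\iint|t-s|=\frac13$ and $\iint(t-s)^2=\frac16$, both \eqref{eq:I} and
\eqref{eq:II} follow.

In the finite system with $k=3$ we have $\|Jx\|^2=J(0,1)^2=\frac1{12}$,
$\|J\|^2=2(\frac1{12}+\frac1{24})$ and $\|M\|^2=\frac32\cdot\frac4{27}$. This is
\eqref{eq:I}.

Now take the finite system with $k=4$. Here $\|Jx\|^2=\frac{12}{144}$ and
$\|J\|^2=\frac{2\cdot18}{144}$. The two tables give
\[
 \|144M\|^2=\tfrac32(784+36+64+36+384+216)+2(444+18+54+648)=4608,
\]
which is $\frac29\cdot144^2$. The symmetric matrix $144J^2$ has diagonal
$(-12,-14,-3,-4,-3)$. Its nonzero entries above the diagonal are
$2\sqrt6,\sqrt2,\sqrt3$, in positions $02,13,24$. Hence
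$\|144J^2\|^2=374+58=144^2/48$. The matrix $144\Sigma=144M(0,\cdot,\cdot)$ has
diagonal $(0,-28,-6,-8,-6)$ and entries $4\sqrt6,2\sqrt2,2\sqrt3$ in the same
positions. This proves the identity for $\Sigma$. Above the diagonal, the only
nonzero entries of $144A$ are in positions $02$ and $13$, and both equal
$12\sqrt6$. So $\|144A\|^2=3456=144^2/6$. Finally,
$(Jx)(c)=-\delta_{c1}/\sqrt{12}$ and
\[
 12\cdot144\sum_{a,b}M(a,b,1)J(a,b)
 =2\sqrt3(-42)+\sqrt2(-9\sqrt6)-6\sqrt3+\sqrt3(-36)=-144\sqrt3 .
\]
Thus $\mu=\frac1{24}$, and the claim is proved.

\medskip\noindent\emph{Step 2: networks without $R$.}
By \eqref{eq:sym}, contracting one slot of $M$ with $x$ gives one of the
matrices
\begin{equation}\label{eq:three}
 \Sigma,\qquad\tfrac12(A-\Sigma),\qquad\tfrac12(-A-\Sigma).
\end{equation}
The matrix $A$ is antisymmetric, $\Sigma$ and $J^2$ are symmetric, and
$\langle J^2,x\otimes x\rangle=-\|Jx\|^2$. So \eqref{eq:I} and \eqref{eq:II}
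determine all inner products among $J^2$ and the matrices \eqref{eq:three}. A
network with at most four edges has at most two $M$ vertices.
\begin{itemize}
\item \emph{No $M$.} The network is a path or a cycle. If parity does not make
it vanish, its value is, up to a sign fixed by the edge orderings, one of
$\|x\|^2$, $\|J\|^2$, $\|Jx\|^2$, $\|J^2\|^2$. The last needs four edges.

\item \emph{One $M$, no cycle.} Three paths leave $M$ and end in $x$. There is
at most one $J$. By parity only $\langle M,x^{\otimes3}\rangle$ remains, and it
vanishes by \eqref{eq:sym}.

\item \emph{One $M$, on a cycle.} The cycle carries $r\ge1$ copies of $J$, and a
tail with $s\ge0$ copies of $J$ ends in $x$. There are $r+s+2$ edges. Parity
leaves $(r,s)=(1,1)$ and $(2,0)$, both with four edges. The first has value $0$
or $\pm\mu$, by \eqref{eq:sym}. The second is, up to sign, the inner product of
$J^2$ with a matrix in \eqref{eq:three}.

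\item \emph{Two $M$'s.} The other vertices have total degree at most two. If
there are none, the value is the inner product of $M$ with a permutation of
itself. This is $\|M\|^2$ or $-\frac12\|M\|^2$, because the three cyclic shifts
of $M$ sum to zero. If there is one $J$, the value vanishes by parity. Otherwise
each $M$ is joined to an $x$, there are four edges, and the value is an inner
product of two matrices in \eqref{eq:three}.
\end{itemize}
So \eqref{eq:I} determines all these values up to three edges, and \eqref{eq:I}
and \eqref{eq:II} together determine them up to four edges.

\medskip\noindent\emph{Step 3: networks with $R$.}
Here $k=4$ and every edge meets the $R$ vertex. Up to a permutation of slots,
the value is the inner product of $R$ with one of
\[
 R,\qquad x^{\otimes4},\qquad J\otimes J,\qquad x\otimes M,\qquad
 x\otimes x\otimes J .
\]
In the first case both systems give the same average over the 24 orderings of
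four points. The next three cases vanish by parity. The last vanishes in the
finite system because $R$ is supported on distinct indices.

It remains to show that $\int\rho\,\sigma_{ij}=0$ for all $i<j$. We have
\[
 \int\sigma_{12}\sigma_{23}\sigma_{34}\,\sigma_{ij}=
 \begin{cases}-\frac13,&ij=12,\,34,\,14,\\ 0,&ij=23,\,13,\,24.\end{cases}
\]
The cases $12,23,34$ are immediate. For $14$ the integral is
$-16\|\bar J^2\|^2$. For $13$ and $24$, use the identity
$\sigma_{ij}\sigma_{jl}\sigma_{il}=\sigma_{ij}+\sigma_{jl}-\sigma_{il}$.
The linear part of \eqref{eq:rho} has the following inner products with
$\sigma_{ij}$:
\[
 \tfrac25-\tfrac1{15}\ \ (ij=12,34),\qquad \tfrac15+\tfrac2{15}\ \ (14),\qquad
 \tfrac25-\tfrac25\ \ (23),\qquad -\tfrac15+\tfrac15\ \ (13,24).
\]
The two contributions cancel in each case.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $(e_a)$ be an orthonormal basis of a real Hilbert space $H$, and let
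$g_{ai}$ be independent standard normal variables. For $f\in H^{\otimes n}$ and
$\mathbf i\in\{1,\dots,d\}^n$, put
\[
 I_{\mathbf i}(f)=\sum_{a_1,\dots,a_n}
 \langle f,e_{a_1}\otimes\dots\otimes e_{a_n}\rangle\,
 \wick{g_{a_1i_1}\cdots g_{a_ni_n}} .
\]
We use two standard facts \cite[Chapters 3 and 7]{Ja}.
\begin{enumerate}
\item[(a)] If $H=L^2[0,1]$, $g_{ai}=\int e_a\,dB^i$, and $f$ is supported on
$t_1<\dots<t_n$, then $I_{\mathbf i}(f)$ is the iterated It\^o integral
$\int f\,dB^{i_1}\cdots dB^{i_n}$.
\item[(b)] (Wick's formula.) The moment $\E\prod_l I_{\mathbf i_l}(f_l)$ is a
sum over the pairings of all slots of the $f_l$ in which paired slots belong to
different factors and carry the same index $i$. Each pairing contributes the
corresponding complete contraction of $\bigotimes_l f_l$.
\end{enumerate}

A \emph{pattern} is a string $p\in\{0,*\}^N$ with $N\ge1$. If it has $n$ stars,
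its weight is $\|p\|=2N-n$. Let $E_{p,\mathbf i}$ be the product obtained from
$p$ by replacing each $0$ by $\Gamma$ and the stars by
$\epsilon_{i_1},\dots,\epsilon_{i_n}$. It is homogeneous of weight $\|p\|$.

For every $N$ put $\bar K_N=\mathbf 1\{t_1<\dots<t_N\}$. Let $\bar K_p$ be
obtained from $\bar K_N$ by contracting with $\bar x$ in each slot where $p$ has
a $0$. Define $K_p$ from $K_N$ and $x$ in the same way if $N\le k$, and put
$K_p=0$ if $N>k$.

The It\^o form of the signature equation is
$dS=S\,(\Gamma\,dt+\sum_i\epsilon_i\,dB^i)$. Iterating it and using (a) gives
the first expansion below. Expanding each $U_a$ in \eqref{eq:formula} gives the
second, with $H=\R^L$:
\begin{equation}\label{eq:expand}
 S-1=\sum_{p,\mathbf i}I_{\mathbf i}(\bar K_p)\,E_{p,\mathbf i},\qquad
 T(g)=\sum_{p,\mathbf i}I_{\mathbf i}(K_p)\,E_{p,\mathbf i}.
\end{equation}
We claim that, for standard Gaussian $g$,
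\begin{equation}\label{eq:moments}
 \E\prod_l I_{\mathbf i_l}(\bar K_{p_l})=\E\prod_l I_{\mathbf i_l}(K_{p_l})
 \qquad\text{whenever }\sum_l\|p_l\|\le2k+1 .
\end{equation}
By (b), both sides are sums over the same pairings. Fix one. If a pattern $p_l$
has length $N$ and $n$ stars, then the other patterns have at least $n$ stars
between them. Hence $2N=\|p_l\|+n\le2k+1$, so $N\le k$.

We may therefore expand every factor by \eqref{eq:K}, using
Lemma~\ref{lem:simplex} on the left. The two contractions become the same linear
combination of networks, evaluated in the two systems. No loops arise, because
paired slots belong to different factors and each $0$ is joined to a new $x$
vertex. The factor $p_l$ contributes vertices of total degree $\|p_l\|$, so each
network has at most $k$ edges. Proposition~\ref{prop:networks} now gives
\eqref{eq:moments}.

The map $\eul$ is linear and preserves weight. So the coefficient of a word $w$
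in
\[
 \exp\eul\Bigl(\sum_{p,\mathbf i}y_{p,\mathbf i}E_{p,\mathbf i}\Bigr)
\]
is a polynomial in the $y_{p,\mathbf i}$. It is homogeneous of weight $\|w\|$
when $y_{p,\mathbf i}$ is given weight $\|p\|$. By \eqref{eq:expand} and
\eqref{eq:moments},
\[
 \E\,(\exp\Lie(g))_w=\E\,(\exp\eul(S))_w=\E\,S_w\qquad(\|w\|\le2k+1).
\]
Finally, $I_{\mathbf i}(K_p)$ is a polynomial in $g$ of degree at most $\|p\|$.
Hence $(\exp\Lie(g))_w$ has degree at most $\|w\|$ in $g$, and any Gaussian rule
of degree $2k+1$ integrates it exactly. This proves the cubature property and
the upper bounds.

For the lower bounds, the shuffle relations show that the coefficients of
$\epsilon_1,\dots,\epsilon_d$ in any cubature formula form a Gaussian rule of
the same degree \cite[Proposition~5.1]{LV}. \qed

\section{Proof of Theorem \ref{thm:gauss}}

We use the standard consequence of BCH codes that there are $n$ uniform signs,
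$(2t+1)$-wise independent, on a uniform probability space with at most $2(2n)^t$
points \cite{ABI}. Thinning cubature rules by codes is due to Victoir \cite{Vi}
and Kuperberg \cite{K1}, and Kuperberg \cite{K2} treats magnitudes and phases
separately. The new step is a one-dimensional rule for which binary codes
suffice, for both signs and magnitudes, in every degree.

A \emph{switched sum} is a finite sum $Y=\sum_j a_j(\eta)\varepsilon_j$, where
$\eta$ and the $\varepsilon_j$ are independent uniform signs and
$a_j(\pm1)\in\R$. Any equal mixture of the laws of two Rademacher sums is the
law of a switched sum.

\begin{lemma}\label{lem:seed}
Some finite sum of independent switched sums has the moments of $N(0,1)$ up to
order $2k+1$.
\end{lemma}

\begin{proof}
For $k=1$ take one sign. Let $k\ge2$. For a bounded symmetric variable $Y$,
write
\[
 \log\E e^{\sqrt u\,Y}=\sum_{r\ge1}c_r(Y)u^r .
\]
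The $c_r$ add over independent sums, and $c_r(\lambda Y)=\lambda^{2r}c_r(Y)$.
For one sign the series is $\log\cosh\sqrt u=\sum_r\gamma_ru^r$, where
$\gamma_r$ is a nonzero rational of sign $(-1)^{r-1}$. It suffices to find a
nonzero sum with $c_2=\dots=c_k=0$ and then normalise its variance.

We first find, for each $2\le r\le k$, switched sums $Y_r^\pm$ with all $c_s$
rational and $\pm c_r(Y_r^\pm)>0$. For even $r$, let $Y_r^-$ be one sign. In the
other cases put $q(u)=u^{\lfloor r/2\rfloor}\pm u^{\lceil r/2\rceil}$. The
matrix $(\gamma_sj^s)_{1\le s,j\le r}$ is invertible, so there are rationals
$m_j$ with
\[
 \sum_{j=1}^r m_j\log\cosh\sqrt{ju}\equiv q(u)\pmod{u^{r+1}} .
\]
Write the left side as $\psi-\psi'$, separating positive and negative $m_j$. If
the integer $N>0$ clears all denominators, then $N\psi$ and $N\psi'$ are the
series of two Rademacher sums. Their equal mixture has series
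\[
 \tfrac N2(\psi+\psi')+\log\cosh\bigl(\tfrac N2(\psi-\psi')\bigr).
\]
Since $4\lfloor r/2\rfloor>r$, its coefficient of $u^r$ is
$\frac18N^2[u^r]q^2+O(N)$. Here $[u^r]q^2$ is $\pm2$ for odd $r$ and $4$ for
even $r$. So the coefficient has the required sign for large $N$.

Next, for an integer $\Lambda\ge1$, define $v_r^\pm\in\mathbb Q^{k-1}$ by
\[
 v_r^\pm(s)=\Lambda^{-r^2-s^2}c_s(\Lambda^rY_r^\pm)
 =\Lambda^{-(r-s)^2}c_s(Y_r^\pm),\qquad 2\le s\le k .
\]
As $\Lambda\to\infty$, the vectors $v_r^+$ and $v_r^-$ tend to a positive and a
negative multiple of the coordinate vector indexed by $r$. The origin is
interior to the convex hull of these limits. For large $\Lambda$ it is therefore
a convex combination $\sum\alpha_r^\pm v_r^\pm$, and the coefficients can be
chosen rational. Add independent copies of the $\Lambda^rY_r^\pm$, with integer
multiplicities proportional to $\alpha_r^\pm\Lambda^{-r^2}$. The sum is nonzero
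and has $c_2=\dots=c_k=0$.
\end{proof}

Take $n$ independent copies of this variable,
\[
 \xi_i=\sum_{l,j}a_{lj}(\eta_{il})\,\varepsilon_{ilj},\qquad 1\le i\le n .
\]
They use $O_k(n)$ signs and have Gaussian joint moments up to degree $2k+1$. Now
make the $\varepsilon$'s only $(2k+1)$-wise independent and the $\eta$'s only
$k$-wise independent. Keep the two families independent of each other.

Expand a monomial of degree at most $2k+1$ in the $\xi_i$. Each term has the
same expectation over the $\varepsilon$'s as before, and this vanishes unless
each $\varepsilon$ occurs an even number of times. A surviving term contains at
most $k$ distinct $\varepsilon$'s, so it depends on at most $k$ of the $\eta$'s.
Its expectation is therefore unchanged. The two families can be realised on
uniform spaces of sizes $O_k(n^k)$ and $O_k(n^{\lfloor k/2\rfloor})$. Their
product gives the required rule. \qed

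\section{Proof of Theorem \ref{thm:barrier}}

The kernels $V(s,t)=\mathbf 1_{s<t}$ and $Q(s,t)=s\,\mathbf 1_{s<t}$ satisfy
$VQ-QV=V^3$. We show that a local formula of degree 10 would reproduce this
identity with finite matrices and $\tr V=\frac12$, which is impossible.

Suppose that $D$-local Lie polynomials exact to degree 10 exist for arbitrarily
large $d$. Put $\ell=\binom{8D}{4D}$. Given $n$, choose such an $\Lie$ with
$d>n+n^2\ell$. Write $s_w$ for the coefficients of $\exp\Lie$. Each $s_w$ is a
polynomial in the variables $Z_I$ allowed for $w$, of degree at most $D$ times
the length of $w$.

The $s_w$ satisfy the shuffle relations. Hence \emph{every polynomial of weight
at most $10$ in the $s_w$ has its Brownian expectation}. Below, $C$ denotes
absolute constants, and $a,b,c$ range over $\{1,\dots,n\}$.

\medskip\noindent\emph{Step 1: orthogonality.}
Consider the polynomials
\begin{align*}
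 P^j_{ab}&=s_{aj}s_{bj}-s_{ab0}-s_{ba0},\\
 F^j_{ab}&=s_js_{ajb}-s_{aj}s_{jb},\\
 H^j_{abc}&=s_{aj}s_{bjc}-(s_{abj}+s_{baj})s_{jc},
\end{align*}
of weights $4$, $4$ and $5$. Evaluate them first on the Brownian signature, with
$j\ge1$ different from their lower indices. Given the other coordinates of $B$,
the factors containing $j$ are Wiener integrals against $B^j$. By the It\^o
isometry, the positive and the negative terms of each polynomial have the same
conditional expectation. In the three cases this is
\[
 \int_0^1B^a_tB^b_t\,dt,\qquad \int_0^1B^a_t(B^b_1-B^b_t)\,dt,\qquad
 \int_0^1B^a_tB^b_t(B^c_1-B^c_t)\,dt .
\]
So, for distinct $j,j'$ different from the lower indices,
\begin{equation}\label{eq:orth}
 \E P^j_{ab}P^{j'}_{ab}=\E F^j_{ab}F^{j'}_{ab}=\E H^j_{abc}H^{j'}_{abc}=0 .
\end{equation}
These products have weight at most 10, so \eqref{eq:orth} also holds for
$\exp\Lie$. It follows that each of $\sum_{j\le n}P^j_{ab}$,
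$\sum_{j\le n}F^j_{ab}$ and $\sum_{j\le n}H^j_{abc}$ has second moment at most
$Cn$.

\medskip\noindent\emph{Step 2: the commutator identity.}
Define random tensors over $\R^n$ by
\begin{gather*}
 y_a=n^{-1/2}s_a,\qquad V_{ab}=n^{-1}s_{ab},\qquad
 \tau_{abc}=n^{-3/2}s_{abc},\\
 Q_{ac}=\sum_b y_b\tau_{bac},\qquad Q'_{ac}=\sum_b y_b\tau_{abc},\\
 P=n^{-2}\sum_{j\le n}P^j,\qquad F=n^{-2}\sum_{j\le n}F^j,\qquad
 H=n^{-5/2}\sum_{j\le n}H^j .
\end{gather*}
Exactness and Step 1 give, in Hilbert--Schmidt norm,
\begin{equation}\label{eq:bounds}
\begin{gathered}
 \E\bigl(\|V\|^2+\|\tau\|^2\bigr)\le C,\\
 \E\bigl((\|y\|^2-1)^2+\|P\|^2+\|F\|^2+\|H\|^2\bigr)\le C/n .
\end{gathered}
\end{equation}
Let $H(y)$ be the matrix $\sum_by_bH_{abc}$. By the definitions, $F=Q'-V^2$ and
$H(y)=VQ-(Q'+Q)V$. Together with the shuffle relation $s_{ab}+s_{ba}=s_as_b$,
this gives
\begin{equation}\label{eq:comm}
 VQ-QV-V^3=H(y)+FV,\qquad V+V^{\mathsf T}=yy^{\mathsf T}.
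\end{equation}

\medskip\noindent\emph{Step 3: locality forces small rank.}
Let $\mathcal F$ be generated by the $Z_I$ with $I\subseteq\{1,\dots,n\}$. Fix
$a,b$. The variables $P^j_{ab}$ with $j>n$ are conditionally independent given
$\mathcal F$. By \eqref{eq:orth}, their conditional expectations are pairwise
orthogonal in $L^2$. These conditional expectations are polynomials of degree at
most $4D$ in $Z_\emptyset,Z_{\{a\}},Z_{\{b\}},Z_{\{a,b\}}$. They lie in a space
of dimension at most $\ell$, so at most $\ell$ of them are nonzero.

Since $d>n+n^2\ell$, there is one $j>n$ such that, almost surely,
\[
 s_{ab0}+s_{ba0}=\E[s_{aj}s_{bj}\mid\mathcal F]\qquad\text{for all }a,b\le n .
\]
Let $h_a$ be obtained from $s_{aj}$ by integrating out $Z_{\{a,j\}}$, and put
$\Theta_{ab}=n^{-1}\E[h_ah_b\mid\mathcal F]$. Given $\mathcal F$, each $h_a$ is
a polynomial of degree at most $2D$ in $Z_{\{j\}}$. So the Gram matrix $\Theta$
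has rank at most $\ell$.

For $a\ne b$, independence gives $s_{ab0}+s_{ba0}=n\Theta_{ab}$. On the
diagonal, Jensen's inequality gives $0\le n\Theta_{aa}\le2s_{aa0}$. Thus
$VV^{\mathsf T}-\Theta-P$ is diagonal, with entries between $0$ and
$2s_{aa0}/n$. Since $\E s_{aa0}^2\le C$, we obtain
\begin{equation}\label{eq:rank}
 \E\|VV^{\mathsf T}-\Theta\|^2\le C/n .
\end{equation}

\medskip\noindent\emph{Step 4: contradiction.}
By Markov's inequality, there is an outcome at which \eqref{eq:bounds} and
\eqref{eq:rank} hold without expectations, with a larger $C$. Fix it. Then also
$\|Q\|\le\|y\|\|\tau\|\le C$.

Let $\Pi$ be the orthogonal projection onto the span of $y$ and the range of
$\Theta$. Its rank is at most $\ell+1$. By \eqref{eq:rank}, the operator norm of
$(I-\Pi)V$ is at most $Cn^{-1/4}$. The same bound holds for
$V(I-\Pi)=-V^{\mathsf T}(I-\Pi)$. Put $V_n=\Pi V\Pi$ and $Q_n=\Pi Q\Pi$.
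Compressing \eqref{eq:comm} by $\Pi$ gives
\[
 \|V_nQ_n-Q_nV_n-V_n^3\|_{\mathrm{op}}\le Cn^{-1/4},\qquad
 \tr V_n=\tfrac12\|y\|^2=\tfrac12+O(n^{-1/2}).
\]
Write $V_n$ and $Q_n$ in an orthonormal basis of the range of $\Pi$, and pad
them with zeros to size $\ell+1$. They are uniformly bounded. Along a
subsequence $n\to\infty$ they converge to matrices with
\[
 V_*Q_*-Q_*V_*=V_*^3,\qquad\tr V_*=\tfrac12 .
\]
We finish with the classical trace argument for commutators. For every $r\ge0$,
\[
 \tr V_*^{r+3}=\tr\bigl(V_*^r(V_*Q_*-Q_*V_*)\bigr)=0 .
\]
All positive powers of $V_*^3$ thus have trace zero, so $V_*$ is nilpotent. This
contradicts $\tr V_*=\frac12$. \qed

\end{document}
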